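\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Kscr}{\mathscr{K}}
\newcommand{\Pscr}{\mathscr{P}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dee}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Proj}{P}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{mainres}{Main result}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
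\newtheorem{exm}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[Pressureless 1D Euler systems with non-Lipschitz forces]{Equivalence and uniqueness of solutions for pressureless 1D Euler systems with non-Lipschitz forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrillo and Galtung proved that Lagrangian and entropy solutions of pressureless Euler systems on the line coincide, for data with finite second moment and energy and for a restricted class of forces. We prove this equivalence for all probability measures and all integrable velocities and forces. For semiconvex interaction potentials and finite energy we add a third equivalent notion: distributional solutions that satisfy Ole\u{\i}nik's one-sided Lipschitz condition and create no kinetic energy at the initial time. We then prove uniqueness and H\"older stability for a class of non-Lipschitz forces that includes the attractive potentials $\abs{x}^\alpha$, $1<\alpha<2$. Uniqueness does not extend to all semiconvex potentials. It fails for a uniformly convex potential which is smooth away from the origin and whose second derivative grows only like a power of the logarithm.
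\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Cauchy problem for
\begin{equation}\label{eq:EF}
 \del_t\rho+\del_x(\rho v)=0,\qquad \del_t(\rho v)+\del_x(\rho v^2)=f
\end{equation}
on $[0,T]\times\R$. The initial density $\rho_0$ belongs to the set $\Pscr(\R)$ of Borel probability measures, and the initial velocity is $v_0$. The force $f$ may depend on the solution. Our main example is
\begin{equation}\label{eq:fW}
 f=-(W'*\rho)\rho
\end{equation}
for an even potential $W$, with the convention $W'(0)=0$. Multiples of $\abs{x}$ give the Euler--Poisson systems.

Distributional solutions of \eqref{eq:EF} are not unique once mass concentrates, and there are three established ways to select one. \emph{Lagrangian solutions}, due to Natile and Savar\'e \cite{NS} and to Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW}, solve a differential inclusion for the quantile function of $\rho$. \emph{Entropy solutions}, due to Brenier and Grenier \cite{BG} and to Nguyen and Tudorascu \cite{NT08,NT15}, solve a scalar conservation law for the distribution function of $\rho$. The third way, due to Huang and Wang \cite{HW}, imposes on $(\rho,v)$ itself a one-sided Lipschitz bound and a condition on the energy as $t\to0$. We call these \emph{Ole\u{\i}nik solutions}.

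Our starting point is the theorem of Carrillo and Galtung \cite[Section 5.2]{CG} that the first two notions agree. They assume that $\rho_0$ has finite second moment and that $v_0\in L^2(\rho_0)$. To pass from entropy to Lagrangian solutions they require a flux of the separated form $\sum_i B_i(t)\mathcal F_i(m)$. To conclude that both notions select one and the same solution of \eqref{eq:EF} they require a Lipschitz force. Galtung \cite{Gal} later showed that the gradient flow for the Euler-alignment system gives the entropy solution of Leslie and Tan \cite{LT1}, and alignment is combined with Poisson forces in \cite{LT2}.

Less is known about the third notion. For $f=0$, uniqueness was proved in \cite{HW} for bounded $v_0$, and recently by Hynd and Kim \cite{HK} for $v_0\in L^2(\rho_0)$ and finite second moment. There are versions with bounded velocity for the attractive Euler--Poisson system (see the discussion in \cite[Section 5.2]{CG}) and for time-dependent transport and damping coefficients \cite{DMN}. Hynd and Kim mention interaction potentials as a possible next step. For semiconvex $W\in C^1$, Hynd \cite{Hy1,Hy2} constructed solutions with a one-sided Lipschitz bound, and existence for some non-semiconvex potentials is proved in \cite{Xie}. We know of no uniqueness theorem for general data, in any of the three classes, for an attractive potential such as $\abs{x}^{3/2}$.

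\subsection{Main results}
We state the results informally here. Table \ref{tab} summarizes them for interaction forces.

\begin{mainres}\leavevmode
\begin{enumerate}[label=(\Alph*)]
\item Lagrangian and entropy solutions coincide for every $\rho_0\in\Pscr(\R)$, every $v_0\in L^1(\rho_0)$ and every integrable force (Theorem \ref{thm:equiv}, Corollary \ref{cor:Euler}).
\item For finite energy and a one-sided Lipschitz force, in particular for semiconvex $W$, they also coincide with Ole\u{\i}nik solutions (Theorem \ref{thm:Ole}).
\item The solution exists, is unique and depends H\"older continuously on the data for a class of potentials with unbounded $W''$, which includes $\abs{x}^\alpha$ for $1<\alpha<2$ (Theorem \ref{thm:unique}).
\item Uniqueness fails for a convex $W\in C^1(\R)\cap C^\infty(\R\setminus\{0\})$ with $\frac12\le W''(x)\le C\log^8(\mathrm e+1/\abs{x})$ (Theorem \ref{thm:counter}).
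\end{enumerate}
\end{mainres}

\begin{table}[ht]
\begin{tabular}{l|ccc}
Potential & Lagrangian $=$ entropy & Lagrangian $=$ Ole\u{\i}nik & Lagrangian unique\\ \hline
$\abs{x}^\alpha$, $1\le\alpha\le2$ & yes & yes & yes\\
semiconvex & yes & yes & not in general\\
$-\abs{x}$ & yes & no & yes\\
$-\abs{x}^\alpha$, $1<\alpha<2$ & yes & no & no
\end{tabular}
\caption{Equivalence and uniqueness for the force \eqref{eq:fW}.}\label{tab}
\end{table}

Part (A) needs no moment condition, no structure of the flux and no continuity of the force. Its assumptions say only that momentum and force are finite measures. Already for $f=0$, parts (B) and (C) remove the moment assumption from the uniqueness theorem of \cite{HK}.

The potential in (D) is less singular than any of the powers in (C), so what matters in (C) is the monotonicity of $W''$ and not its size. The difference of two solutions obeys a wave-type equation whose coefficient is a difference quotient of $W'$. By the one-sided Lipschitz bound, distances between particles can collapse quickly but can only grow slowly. If $W''$ decreases with distance, the coefficient is therefore almost increasing in time, and an energy weighted by its \emph{reciprocal} stays under control. For the scalar equation $\ddot y+a(t)y=0$ this weight is Sonin's classical device \cite[Section 7.31]{Sz}.

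Sections \ref{s:lag} and \ref{s:ent} set up the first two notions of solution. Parts (A)--(D) are proved in Sections \ref{s:equiv}--\ref{s:ex}.

\section{Lagrangian solutions}\label{s:lag}

\subsection{Quantile functions}
Let $\Omega=(0,1)$ carry Lebesgue measure $\mm$, and write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$. Let $\Kscr$ be the set of all nondecreasing, right-continuous functions $X\colon\Omega\to\R$. No integrability is required. The map $X\mapsto\rho=X_\#\mm$ is a bijection from $\Kscr$ onto $\Pscr(\R)$. If $M(x)=\rho((-\infty,x])$, then
\begin{equation}\label{eq:inverse}
 \{m\colon X(m)>x\}=(M(x),1)\quad\text{up to one point},\qquad \norm{X-\tilde X}_1=\norm{M-\tilde M}_{L^1(\R)}.
\end{equation}
Within $\Pscr(\R)$, narrow convergence of $\rho$ is equivalent to a.e.\ convergence of $X$, and to convergence of $M$ in $L^1_{\rm loc}$. The symbols $\rho$, $X$ and $M$ are always related in this way. Monotonicity of an integrable function is understood up to null sets.

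\subsection{Clusters and the normal cone}
Let $\Omega_X$ be the open set of labels near which $X$ is constant. We call its components \emph{clusters}. If $H$ is integrable on each cluster, $\Proj_XH$ denotes the function obtained by replacing $H$ with its mean on each cluster. This operation preserves nonincreasing functions, and on $L^1(\Omega)$ it is the conditional expectation given $X$.

For $N\in L^1(\Omega)$ put $\Xi_N(k)=\int_0^kN\dee m$. Then $\Proj_XN=0$ if and only if $\Xi_N=0$ on $[0,1]\setminus\Omega_X$. In that case $N$ vanishes a.e.\ outside the clusters and has mean zero on each of them, so for bounded Borel $\varphi$
\begin{equation}\label{eq:partial}
 \int_0^k\varphi(X)N\dee m=\varphi(X(k))\,\Xi_N(k)\quad(k\in\Omega),\qquad \int_0^1\varphi(X)N\dee m=0.
\end{equation}
Define the closed cone
\[
 N_X\Kscr=\{N\in L^1(\Omega)\colon \Proj_XN=0,\ \Xi_N\ge0\}.
\]
For $X,N\in L^2(\Omega)$, the condition $N\in N_X\Kscr$ says exactly that $N$ is normal at $X$ to the convex cone $\Kscr\cap L^2(\Omega)$; see \cite[Theorem 3.9]{NS} and \cite[Lemma 2.3]{BGSW}.

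\subsection{The differential inclusion}
A curve $X\colon[0,T]\to\Kscr$ is \emph{absolutely continuous} if $X(t)=X(0)+\int_0^tV\dee s$ for all $t$, with $V=\dot X\in L^1((0,T)\times\Omega)$. When we follow individual labels, we use the version of $X$ that is absolutely continuous in $t$ for a.e.\ $m$. For a.e.\ pair $(m,\omega)$, the derivative of $X(t,m)-X(t,\omega)$ vanishes for a.e.\ $t$ at which this difference is zero. By Fubini's theorem,
\begin{equation}\label{eq:VP}
 V(t)=\Proj_{X(t)}V(t)\quad\text{for a.e.\ }t.
\end{equation}

\begin{dfn}
Let $U\in L^1((0,T)\times\Omega)$. A \emph{Lagrangian solution} with prescribed velocity $U$ is an absolutely continuous curve $X$ such that $U(t)-\dot X(t)\in N_{X(t)}\Kscr$ for a.e.\ $t$.
\end{dfn}
By \eqref{eq:VP}, such a curve satisfies $\dot X=\Proj_XU$. The next lemma is a version of the contraction estimates in \cite{BBL,NS}.

\begin{lem}\label{lem:contr}
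Let $X,Y$ be Lagrangian solutions for $U,\tilde U$. Put $Z=X-Y$ and $R=U-\tilde U$, and assume $Z(0)\in L^1$. If $j\in C^1(\R)$ is convex and Lipschitz, then for $s\le t$
\begin{equation}\label{eq:contr}
 \int_\Omega j(Z(t))\dee m\le\int_\Omega j(Z(s))\dee m+\int_s^t\!\!\int_\Omega j'(Z)R\dee m\dee r.
\end{equation}
In particular $\norm{Z(t)}_1\le\norm{Z(s)}_1+\int_s^t\norm{R}_1\dee r$. If $Z$ and $R$ are bounded in $L^2(\Omega)$, then \eqref{eq:contr} also holds for $j(z)=z^2$.
\end{lem}
\begin{proof}
Let $N=U-\dot X$. On a cluster $I$ of $X(r)$, the function $\zeta=j'(Z(r))$ is bounded and nonincreasing. Hence $\int_I\zeta N\dee m=-\int_I\Xi_N\dee\zeta\ge0$, and summing over clusters gives $\int_\Omega\zeta N\dee m\ge0$. In the same way $\int_\Omega\zeta(\tilde U-\dot Y)\dee m\le0$. The chain rule now gives \eqref{eq:contr}. The other statements follow by approximating $\abs z$ and $z^2$.
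\end{proof}

\section{Entropy solutions}\label{s:ent}
Given $U\in L^1((0,T)\times\Omega)$, let $\Ucal(t,m)=\int_0^mU(t,\omega)\dee\omega$ and consider
\begin{equation}\label{eq:claw}
 \del_tM+\del_x\Ucal(t,M)=0.
\end{equation}

\begin{dfn}
Let $M\in C([0,T];L^1_{\rm loc}(\R))$ be such that each $M(t,\cdot)$ is the distribution function of a probability measure. We call $M$ an \emph{entropy solution} of \eqref{eq:claw} if for every $k\in[0,1]$
\begin{equation}\label{eq:Kruzkov}
 \del_t\abs{M-k}+\del_x\bigl[\sgn(M-k)(\Ucal(t,M)-\Ucal(t,k))\bigr]\le0\quad\text{in }\mathscr D'((0,T)\times\R).
\end{equation}
\end{dfn}

Introduce the distributions
\[
 D_k=\del_t(k-M)^++\del_x\bigl[\Ucal(t,k)-\Ucal(t,\min\{M,k\})\bigr].
\]
The left-hand side of \eqref{eq:Kruzkov} is $2D_k-D_1$, and $D_0=0$. So \eqref{eq:Kruzkov} holds for all $k$ if and only if $D_1=0$ and $D_k\le0$ for $k\in\Omega$.

We express $D_k$ through level sets, an idea from the kinetic formulation \cite{LPT} and from Brenier's $L^2$ formulation \cite{Br}. By \eqref{eq:inverse}, the density and flux in $D_k$ are $\int_0^k\mathbf 1_{\{x<X\}}\dee m$ and $\int_0^k\mathbf 1_{\{x<X\}}U\dee m$. Thus, for a test function $\varphi$ and $\Phi(t,x)=\int_{-\infty}^x\varphi(t,y)\dee y$,
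\begin{equation}\label{eq:Dk}
 \langle D_k,\varphi\rangle=-\int_0^T\!\!\int_0^k\bigl(\Phi_t(t,X)+\varphi(t,X)U\bigr)\dee m\dee t.
\end{equation}

\section{Equivalence of Lagrangian and entropy solutions}\label{s:equiv}

\subsection{The continuity equation}
We first show that the quantile function of a solution of the continuity equation moves with the flow. The regularization is that of \cite[Chapter 8]{AGS}.

\begin{lem}\label{lem:CE}
Let $\rho\colon[0,T]\to\Pscr(\R)$ be narrowly continuous and let $v$ be Borel with $\int_0^T\!\int\abs v\dee\rho\dee t<\infty$. If $\del_t\rho+\del_x(\rho v)=0$ in distributions, then $X$ is absolutely continuous and $\dot X=v(t,X)$.
\end{lem}
\begin{proof}
Convolve in $x$ with a Gaussian $\vartheta_\eps$. Put $\rho^\eps=\rho*\vartheta_\eps>0$ and $v^\eps=((\rho v)*\vartheta_\eps)/\rho^\eps$. Since $\rho v$ is a finite measure, a cutoff argument gives $\del_tM^\eps=-\rho^\eps v^\eps$. Differentiating $M^\eps(t,X^\eps(t,m))=m$ shows that $X^\eps$ is absolutely continuous with $\dot X^\eps=v^\eps(t,X^\eps)$.

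Choose a convex superlinear $j\ge0$ with $\iint j(v)\dee\rho\dee t<\infty$. By Jensen's inequality, this number bounds $\iint j(\dot X^\eps)\dee m\dee t$. So a subsequence of $\dot X^\eps$ converges weakly in $L^1$ to some $V$. As $X^\eps(t)\to X(t)$ a.e.\ for each $t$, we get $X(t)=X(0)+\int_0^tV\dee s$.

For $\psi\in C_c^\infty(\R)$, compute the time derivative of $\int\psi(X)\dee m=\int\psi\dee\rho$ in two ways. This gives $\int\psi'(X)(V-v(t,X))\dee m=0$ for a.e.\ $t$. Hence the finite measure $X_\#((V-v(t,X))\mm)$ has derivative zero and so vanishes. This means $\Proj_XV=v(t,X)$, and \eqref{eq:VP} completes the proof.
\end{proof}

\subsection{The equivalence theorem}

\begin{thm}\label{thm:equiv}
Let $U\in L^1((0,T)\times\Omega)$ and $X\colon[0,T]\to\Kscr$. Then $X$ is a Lagrangian solution if and only if $M$ is an entropy solution of \eqref{eq:claw}. In that case, for $k\in\Omega$, the left-hand side of \eqref{eq:Kruzkov} is the measure
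\[
 -2\,\Xi_{U(t)-\dot X(t)}(k)\,\delta_{X(t,k)}(\dee x)\dee t.
\]
\end{thm}
\begin{proof}
Suppose first that $X$ is absolutely continuous and that $N=U-\dot X$ satisfies $\Proj_XN=0$ for a.e.\ $t$. For a.e.\ $m$ we have $\int_0^T(\Phi_t(t,X)+\varphi(t,X)\dot X)\dee t=0$. Subtracting this in \eqref{eq:Dk} and using \eqref{eq:partial} gives
\begin{equation}\label{eq:diss}
 D_1=0,\qquad\langle D_k,\varphi\rangle=-\int_0^T\varphi(t,X(t,k))\,\Xi_{N(t)}(k)\dee t\quad(k\in\Omega).
\end{equation}
Thus every Lagrangian solution is an entropy solution, with the stated dissipation.

Conversely, let $M$ be an entropy solution. Define $v$ by $\rho v=X_\#(U\mm)$, so that $v(t,X)=\Proj_XU$. Taking $k=1$ and $\varphi=\psi_x$ in \eqref{eq:Dk} shows that $(\rho,v)$ solves the continuity equation. By Lemma \ref{lem:CE}, $X$ is absolutely continuous with $\dot X=\Proj_XU$. Hence \eqref{eq:diss} holds. Let $\varphi$ increase to a nonnegative test function of $t$ alone. Then $D_k\le0$ yields $\Xi_{N(t)}(k)\ge0$ for a.e.\ $t$. Using rational $k$ and continuity in $k$, we conclude that $N(t)\in N_{X(t)}\Kscr$ for a.e.\ $t$.
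\end{proof}

The equivalence gives a convenient way to pass to limits.

\begin{lem}\label{lem:compact}
Let $X_n$ be Lagrangian solutions for $U_n$, where $\norm{U_n(t)}_1\le h(t)$ for some $h\in L^1(0,T)$. Suppose $X_n(0)\to X^0\in\Kscr$ a.e. Then there are a subsequence and a curve $X$ in $\Kscr$ such that $X_n(t)\to X(t)$ a.e.\ for every $t$. If also $U_n\to U$ in $L^1$ along this subsequence, then $X$ is a Lagrangian solution for $U$.
\end{lem}
\begin{proof}
By \eqref{eq:inverse}, $\norm{M_n(t)-M_n(s)}_{L^1(\R)}\le\int_s^th\dee r$. By the theorems of Helly and Arzel\`a--Ascoli, a subsequence converges in $C([0,T];L^1_{\rm loc})$ to some $M$. Each $M(t)$ is nondecreasing and $M(t)-M^0\in L^1(\R)$, so $M(t)$ is a distribution function. If $U_n\to U$ in $L^1$, then $\Ucal_n\to\Ucal$ in $L^1(0,T;C[0,1])$. The conditions on $D_k$ pass to the limit, and Theorem \ref{thm:equiv} applies.
\end{proof}

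\begin{cor}\label{cor:linear}
For every $X^0\in\Kscr$ and $U\in L^1((0,T)\times\Omega)$ there is exactly one Lagrangian solution with $X(0)=X^0$.
\end{cor}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:contr}. For a closed convex set $K$ in a Hilbert space $H$, the inclusion $\dot X+\del I_K(X)\ni U$ has a solution in $H^1(0,T;H)$ whenever $X(0)\in K$ and $U\in L^2(0,T;H)$ \cite[Th\'eor\`eme 3.6]{Brezis}. This gives existence for bounded $X^0$ and $U$. In general, truncate both and use Lemma \ref{lem:compact}.
\end{proof}

\subsection{Solutions of the Euler system}
As in \cite{BGSW,CG}, the force is specified by a function $F(t,m)$ with $f=X_\#(F\mm)$. We let $F$ depend on the solution in any way, provided that $F\in L^1((0,T)\times\Omega)$. For $v_0\in L^1(\rho_0)$ put
\begin{equation}\label{eq:U}
 V^0=v_0\circ X^0,\qquad U(t)=V^0+\int_0^tF(s)\dee s.
\end{equation}
Suppose $\rho(0)=\rho_0$ and $\rho v=X_\#(U\mm)$. We call $(\rho,v)$ a Lagrangian solution of \eqref{eq:EF} if $X$ is a Lagrangian solution for this $U$. We call it an entropy solution of \eqref{eq:EF} if $M$ is an entropy solution of \eqref{eq:claw} for this $U$.

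\begin{cor}\label{cor:Euler}
For all $\rho_0\in\Pscr(\R)$ and $v_0\in L^1(\rho_0)$, the Lagrangian and the entropy solutions of \eqref{eq:EF} are the same. If $v_0\in L^2(\rho_0)$ and $F\in L^1(0,T;L^2(\Omega))$, they are distributional solutions with data $(\rho_0,\rho_0v_0)$.
\end{cor}
\begin{proof}
The first claim is Theorem \ref{thm:equiv}. For the second, $V=\Proj_XU$ is bounded in $L^2$, and the continuity equation follows from the chain rule. For a test function $\psi$ we have $\int\psi v\dee\rho=\int\psi(t,X)U\dee m$. The right-hand side is absolutely continuous in $t$ and equals $\int\psi v_0\dee\rho_0$ at $t=0$. Its derivative is $\int[(\psi_t+V\psi_x)U+\psi F]\dee m$. Here $U$ can be replaced by $V$, since $\psi_t+V\psi_x$ is a function of $X$.
\end{proof}

\begin{rem}
Adding $b(t,X)$ to $U$ adds $b\,\del_x(k-M)^+$ to $D_k$. So Theorem \ref{thm:equiv} also covers the balance laws $\del_tM+\del_x\Ucal(t,M)+b\,\del_xM=0$ whenever $b(t,X)$ is integrable. The equations used for alignment forces in \cite{LT1,LT2} have this form, with $b$ depending on $M$.
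\end{rem}

\section{Ole\u{\i}nik solutions}\label{s:ole}
The next notion involves neither the flux nor the prescribed velocity.

\begin{dfn}
Let $v_0\in L^2(\rho_0)$. Let $\rho\colon[0,T]\to\Pscr(\R)$ be narrowly continuous, and let $v$ be Borel with $\int_0^T\!\int v^2\dee\rho\dee t<\infty$. We call $(\rho,v)$ an \emph{Ole\u{\i}nik solution} if it solves \eqref{eq:EF} in distributions with data $(\rho_0,\rho_0v_0)$, and
\begin{enumerate}[label=(\roman*)]
\item there is a locally bounded function $\ell$ on $(0,T]$ such that, for a.e.\ $t$, the map $x\mapsto v(t,x)-\ell(t)x$ is nonincreasing on a set of full $\rho(t)$-measure;
\item $\essliminf_{t\to0+}\int v(t)^2\dee\rho(t)\le\int v_0^2\dee\rho_0$.
\end{enumerate}
\end{dfn}
No rate is imposed on $\ell(t)$ as $t\to0$. The hypothesis on the force is that for some $L\ge0$
\begin{equation}\label{eq:OSL}
 F(t)-LX(t)\ \text{ is nonincreasing on $\Omega$ for a.e.\ }t.
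\end{equation}
We put $\sigma(t)=\sinh(\sqrt Lt)/\sqrt L$, with $\sigma(t)=t$ if $L=0$.

\begin{thm}\label{thm:Ole}
Let $\rho_0\in\Pscr(\R)$ and $v_0\in L^2(\rho_0)$. Consider a pair $(\rho,v)$ whose force is $f=X_\#(F\mm)$, where $F\in L^1(0,T;L^2(\Omega))$ satisfies \eqref{eq:OSL}. Then $(\rho,v)$ is an Ole\u{\i}nik solution if and only if it is a Lagrangian solution, or equivalently an entropy solution. In that case one can take $\ell=\dot\sigma/\sigma$.
\end{thm}

We write $\Proj_t=\Proj_{X(t)}$. Given an interval $I=(m_-,m_+)\subset\Omega$, let $\bar H$ be the mean of $H$ over $I$ and set
\[
 \Lambda_kH=\int_k^{m_+}(H-\bar H)\dee m,\qquad m_-\le k\le m_+.
\]
Then $\Lambda_k$ vanishes on constants, $\abs{\Lambda_kH}\le2\norm H_{L^1(I)}$, and $\Lambda_kH\le0$ for nonincreasing $H$.

\subsection{From Lagrangian to Ole\u{\i}nik solutions}
Hynd \cite{Hy1} obtained the following bound for limits of finite particle systems. Stickiness for Lipschitz sticking forces is \cite[Theorem 3.11]{BGSW}, and the projection argument in Step 2 goes back to \cite{NS}. Since uniqueness is not available at this stage, we need the bound for \emph{every} Lagrangian solution.

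\begin{prp}\label{prp:sticky}
Let $X$ be a Lagrangian solution for \eqref{eq:U}, where $V^0$ and $F$ are integrable and \eqref{eq:OSL} holds. Then $\sigma\dot X-\dot\sigma X$ is nonincreasing in $m$ for a.e.\ $t$. Consequently, for a.e.\ pair $\omega<m$,
\begin{equation}\label{eq:gap}
 t\mapsto\frac{X(t,m)-X(t,\omega)}{\sigma(t)}\quad\text{is nonincreasing on }(0,T].
\end{equation}
\end{prp}
\begin{proof}
Put $V=\dot X$ and $N=U-V$.

\emph{Step 1: clusters persist.} Fix a time $s$ at which $N(s)\in N_{X(s)}\Kscr$ and $V(s)=\Proj_sU(s)$. Let $I$ be a cluster of $X(s)$. Each $X(t)$ is integrable on $I$, and we set
\[
 e(t)=\int_I(X(t)-\bar X(t))^+\dee m=\max_k\Lambda_kX(t).
\]
Write $\{m\in I\colon X(t,m)>\bar X(t)\}=(k(t),m_+)$ up to one point. The function $e$ is absolutely continuous, with $\dot e(t)=\Lambda_{k(t)}V(t)$ a.e. If $e(t)=0$, this derivative is zero. If $e(t)>0$, then $k=k(t)$ lies in $I\setminus\Omega_{X(t)}$, so $\Xi_{N(t)}(k)=0$. In the identity
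\[
 \Lambda_kN=\frac{m_+-k}{\abs I}\,\Xi_N(m_-)+\frac{k-m_-}{\abs I}\,\Xi_N(m_+)-\Xi_N(k),
\]
the right-hand side is therefore nonnegative at time $t$. At time $s$ it is nonpositive, because $\Xi_{N(s)}(m_\pm)=0$. Since $V(s)$ is constant on $I$, we get $\Lambda_kU(s)=\Lambda_kN(s)\le0$. By \eqref{eq:OSL}, for a.e.\ $t>s$,
\[
 \dot e(t)\le\Lambda_kU(t)\le\int_s^t\Lambda_kF(r)\dee r\le L\int_s^te(r)\dee r.
\]
As $e(s)=0$, it follows that $e=0$ on $[s,T]$. So every cluster of $X(s)$ lies in a cluster of $X(t)$. Hence $\Proj_tN(s)=0$ for a.e.\ $s$ and all $t\ge s$.

\emph{Step 2.} We have $\ddot\sigma=L\sigma$, $\sigma(0)=0$ and $\dot\sigma(0)=1$. Differentiation in $t$ verifies that
\[
 \sigma U-\dot\sigma X=-X^0+\int_0^t\sigma(F-LX)\dee s+\int_0^t\dot\sigma N\dee s.
\]
Each term is integrable on the clusters of $X(t)$, so we may apply $\Proj_t$. By Step 1, for a.e.\ $t$,
\[
 \sigma V-\dot\sigma X=\Proj_t\Bigl(-X^0+\int_0^t\sigma(F-LX)\dee s\Bigr).
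\]
The right-hand side is nonincreasing in $m$. Since $\del_t(X/\sigma)=(\sigma V-\dot\sigma X)/\sigma^2$, this gives \eqref{eq:gap}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Ole}}
A Lagrangian solution is a distributional solution by Corollary \ref{cor:Euler}. It satisfies (i) by Proposition \ref{prp:sticky}. It satisfies (ii) because $\norm{V(t)}_2\le\norm{U(t)}_2\to\norm{V^0}_2$.

Now let $(\rho,v)$ be an Ole\u{\i}nik solution. By Lemma \ref{lem:CE}, $X$ is absolutely continuous and $V=\dot X=v(t,X)\in L^2((0,T)\times\Omega)$. There is a set $\Tcal\subset(0,T)$ of full measure on which $V(t)\in L^2$ and (i) holds, and such that for $s<t$ in $\Tcal$
\begin{equation}\label{eq:mom}
 \Bigl[\int_\Omega\psi(r,X)V\dee m\Bigr]_{r=s}^{r=t}=\int_s^t\!\!\int_\Omega\bigl[(\psi_t+V\psi_x)V+\psi F\bigr]\dee m\dee r.
\end{equation}
By a cutoff argument, $\psi$ may be any bounded $C^1$ function with bounded derivatives. The identity also holds for $s=0$ with $V(0)=V^0$. Put
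\[
 N_{s,t}=V(s)+\int_s^tF\dee r-V(t),\qquad\Xi_{s,t}=\Xi_{N_{s,t}}.
\]
Fix $s<t$ in $\Tcal$ and a constant $\ell_0\ge0$ that bounds $\ell$ on $[s,T]$. We will show that $N_{s,t}\in N_{X(t)}\Kscr$ and then let $s\to0$.

\emph{Step 1: $\Proj_tN_{s,t}=0$.} Taking $\psi=1$ gives $\Xi_{s,t}(1)=0$. Let $J\subset\Omega$ be a compact interval on which $X(t)$ has positive increment $D$. It suffices to show that $\Xi_{s,t}$ has a zero in $J$. Indeed, every point of $\Omega\setminus\Omega_{X(t)}$ lies in arbitrarily short intervals of this kind, and $\Xi_{s,t}$ is continuous.

For a.e.\ $r\in[s,t]$, the function $G(r)=V(r)-\ell_0X(r)$ is nonincreasing. We take its right-continuous version, and the corresponding version of $V$. On a compact neighborhood of $J$, monotonicity shows that $X$ is bounded and that $\abs G+\abs V\le\beta(r):=C(1+\norm{V(r)}_1)$. Note that $\beta\in L^2(s,t)$. By right-continuity, for \emph{every} $k\in J$ the curve $X(\cdot,k)$ is in $H^1(s,t)$ and has derivative $V(\cdot,k)$.

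Take $k_1<k_2$ in $J$ and put $d(r)=X(r,k_2)-X(r,k_1)$. Suppose $d(t)>0$. Since $\dot d\le\ell_0d$, we have $d\ge\mathrm e^{-\ell_0T}d(t)$ on $[s,t]$. Let $\chi\colon\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. In \eqref{eq:mom} use
\[
 \psi(r,x)=\chi(\theta),\qquad\theta=\frac{x-X(r,k_1)}{d(r)}.
\]
This is justified by approximating the two curves in $H^1(s,t)$. At $x=X(r,m)$, the function $\psi$ equals $1$ for $m\le k_1$ and $0$ for $m\ge k_2$, and
\[
 \psi_t+V\psi_x=\frac{\chi'(\theta)}{d}\bigl(G(r,m)-(1-\theta)G(r,k_1)-\theta G(r,k_2)\bigr).
\]
This vanishes unless $k_1<m<k_2$, and then the bracket is at most $G(r,k_1)-G(r,k_2)$ in absolute value. Therefore
\begin{equation}\label{eq:err}
 \abs{\Xi_{s,t}(k_1)}\le\int_{k_1}^{k_2}\Bigl(\abs{V(s)}+\abs{V(t)}+\int_s^t\abs F\dee r\Bigr)\dee m+C(k_2-k_1)\frac{E(k_1,k_2)}{d(t)},
\end{equation}
where $E(k_1,k_2)=\int_s^t\beta(r)\bigl(G(r,k_1)-G(r,k_2)\bigr)\dee r$.

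Both $E$ and the increment of $X(t)$ are finite, nonnegative and additive over adjacent intervals. Divide $J$ into $n$ equal parts. On one of them, $d(t)>0$ and $E/d(t)\le E(J)/D$. On that part the right-hand side of \eqref{eq:err} tends to zero as $n\to\infty$. Hence $\min_J\abs{\Xi_{s,t}}=0$.

\emph{Step 2: $\Xi_{s,t}\ge0$.} Let $k$ lie in a cluster $I$ of $X(t)$. Both $X(t)$ and $V(t)$ are constant on $I$. By Step 1, (i) and \eqref{eq:OSL},
\[
 -\Xi_{s,t}(k)=\Lambda_k\Bigl(V(s)+\int_s^tF\dee r\Bigr)\le\ell_0\Lambda_kX(s)+L\int_s^t\Lambda_kX(r)\dee r.
\]
Moreover, $\Lambda_kX(r)=-\int_r^t\Lambda_k(V(r')-V(t))\dee r'$. So on all of $[0,1]$
\[
 \Xi_{s,t}\ge-2(\ell_0+LT)\int_s^t\norm{V(r)-V(t)}_1\dee r.
\]
The same estimate holds on subintervals of $[s,t]$ with endpoints in $\Tcal$, and $\Xi_{s,t}$ is additive in time. Partition $[s,t]$ by a grid of mesh $h$ with a uniformly distributed shift. For almost every shift the grid points are in $\Tcal$. Summing over the partition and averaging over the shift gives
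\[
 \Xi_{s,t}\ge-C\Bigl(\sup_{0<u<h}\int_s^{t-u}\norm{V(r)-V(r+u)}_1\dee r+\int_{t-h}^t\norm{V(r)-V(t)}_1\dee r\Bigr).
\]
The right-hand side tends to zero with $h$. Thus $N_{s,t}\in N_{X(t)}\Kscr$.

\emph{Step 3: the initial time.} This step is standard; compare \cite{HK}. By (ii), there are $s_n\in\Tcal$ with $s_n\to0$ and $\limsup\norm{V(s_n)}_2\le\norm{V^0}_2$. Let $\psi\in C_c^\infty(\R)$. Expanding the square and using \eqref{eq:mom} from time $0$, we find
\[
 \limsup_n\norm{V(s_n)-\psi(X(s_n))}_2\le\norm{V^0-\psi(X^0)}_2=\norm{v_0-\psi}_{L^2(\rho_0)}.
\]
Since $\psi(X(s_n))\to\psi(X^0)$ in $L^2$ and $\psi$ is arbitrary, $V(s_n)\to V^0$ in $L^2$. Hence $U(t)-V(t)=\lim_nN_{s_n,t}\in N_{X(t)}\Kscr$ for every $t\in\Tcal$. \qed

\section{Interaction forces}\label{s:int}
Let $W$ be even and continuous, and assume that $w=W'|_{(0,\infty)}$ extends to a uniformly continuous function on $[0,\infty)$. We allow $w(0)\ne0$. The force \eqref{eq:fW} is represented by
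\begin{equation}\label{eq:F}
 F[X](m)=-\int_\Omega\sgn(m-\omega)\,w(\abs{X(m)-X(\omega)})\dee\omega.
\end{equation}
Indeed, the contribution of pairs within one cluster is antisymmetric, so $\Proj_XF[X]=-(W'*\rho)\circ X$. Uniform continuity of $w$ gives a constant $K$ with
\begin{equation}\label{eq:Fdiff}
 \abs{F[X]-F[Y]}\le K(1+\abs{X-Y}+\norm{X-Y}_1).
\end{equation}
Suppose $W$ is semiconvex, that is, $w(0)\ge0$ and $w(r)+Lr$ is nondecreasing for some $L\ge0$. Then $\sgn(m-\omega)w(\abs{X(m)-X(\omega)})+LX(m)$ is nondecreasing in $m$ for each $\omega$. So $F[X]$ satisfies \eqref{eq:OSL}.

We call the data \emph{admissible} if $v_0\in L^1(\rho_0)$ and $\iint\abs{W'(x-y)}\dee\rho_0\dee\rho_0<\infty$. They have \emph{finite energy} if, in addition, $v_0$ and $W'*\rho_0$ lie in $L^2(\rho_0)$. In these two cases $F[X^0]$ belongs to $L^1$ and $L^2$, respectively. If $w$ is bounded, there is no condition on $\rho_0$.

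\subsection{A priori bounds and existence}

\begin{lem}\label{lem:apriori}
In the setting of Lemma \ref{lem:contr}, let $R$ be absolutely continuous in time, with $\abs{\dot R}\le h+K(\abs Z+\norm Z_1)$ for some $h\in L^2(\Omega)$. If $\eta=\norm{Z(0)}_2+\norm{R(0)}_2<\infty$, then
\[
 \norm{Z(t)}_2\le C(\eta+t^2\norm h_2),\qquad\norm{R(t)}_2\le C(\eta+t\norm h_2),
\]
where $C$ depends only on $K$ and $T$.
\end{lem}
\begin{proof}
Since $\norm{Z(t)}_1$ is bounded, $\abs{R(t)}\le\tilde h+K\int_0^t\abs Z\dee s$ for some $\tilde h\in L^2$. Let $j_n(z)=z^2/2$ for $\abs z\le n$ and $j_n(z)=n\abs z-n^2/2$ otherwise. Young's inequality gives $\abs{j_n'(z)y}\le j_n(z)+j_n(y)$. So \eqref{eq:contr} and Gr\"onwall's inequality bound $\int j_n(Z(t))\dee m$ uniformly in $n$ and $t$. Hence $Z$ and $R$ are bounded in $L^2$. Now Lemma \ref{lem:contr} and the hypothesis give
\[
 \norm{Z(t)}_2\le\eta+\int_0^t\norm R_2\dee s,\qquad\norm{R(t)}_2\le\eta+t\norm h_2+2K\int_0^t\norm Z_2\dee s.
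\]
Another application of Gr\"onwall's inequality finishes the proof.
\end{proof}

\begin{prp}\label{prp:exist}
For admissible data, \eqref{eq:EF}--\eqref{eq:fW} has a Lagrangian solution, which is unique if $w$ is Lipschitz. For finite energy data, every Lagrangian solution is a distributional solution. If moreover $W$ is semiconvex, the Lagrangian, entropy and Ole\u{\i}nik solutions are the same.
\end{prp}
\begin{proof}
Let $w$ be Lipschitz, so that $F$ is Lipschitz with respect to $\norm\cdot_1$. Consider curves $X$ in $\Kscr$ with $X-X^0\in C([0,T];L^1)$. Map each to the solution given by Corollary \ref{cor:linear} for $U=V^0+\int_0^tF[X]\dee s$. By Lemma \ref{lem:contr}, some iterate of this map is a contraction. This gives existence and uniqueness.

In general, choose Lipschitz functions $w_n\to w$ uniformly, with solutions $X_n$ and prescribed velocities $U_n$. By \eqref{eq:Fdiff} and Lemma \ref{lem:apriori}, $X_n-X_1$ and $U_n-U_1$ are bounded in $L^2(\Omega)$, uniformly in $n$ and $t$. By Lemma \ref{lem:compact}, along a subsequence $X_n(t)\to X(t)$ a.e. The $L^2$ bound then gives $\norm{X_n(t)-X(t)}_1\to0$, boundedly in $t$. Since $F$ is uniformly continuous with respect to $\norm\cdot_1$, we get $U_n\to V^0+\int_0^tF[X]\dee s$ in $L^1$. So $X$ is a solution.

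Now assume finite energy. For a Lagrangian solution, $X-X^0$ is bounded in $L^2$ by Lemma \ref{lem:apriori} with $Y\equiv X^0$ and $\tilde U=0$. For an Ole\u{\i}nik solution the same holds by Lemma \ref{lem:CE}. In both cases $F[X]$ is bounded in $L^2$ by \eqref{eq:Fdiff}, so Corollary \ref{cor:Euler} and Theorem \ref{thm:Ole} apply.
\end{proof}

\subsection{Uniqueness and stability}
We make the following assumption on the potential.
\begin{enumerate}[label=(H)]
\item We have $w=w_0+w_1$, where $w_0$ is Lipschitz on $[0,\infty)$, $w_0(0)\ge0$, and $w_1(r)=\int_0^rg$. The function $g\ge0$ is nonincreasing and integrable near $0$, and $r^\gamma g(r)$ is nondecreasing for some $\gamma\in(2,4)$.
\end{enumerate}
The last condition becomes weaker as $\gamma$ increases, so requiring $\gamma>2$ is no restriction. Under (H), $w$ is uniformly continuous and $W$ is semiconvex. The class is closed under sums. It contains $\abs x^\alpha$ for $1\le\alpha\le2$ and all even $W$ with bounded $W''$. It also allows singularities as strong as $g(r)=1/(r\log^2r)$ near $0$, for which $w$ is not H\"older continuous.

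\begin{thm}\label{thm:unique}
Assume {\rm(H)}. For all admissible data, \eqref{eq:EF}--\eqref{eq:fW} has exactly one Lagrangian solution, or equivalently exactly one entropy solution. For finite energy data it is also the only Ole\u{\i}nik solution. If $X$ and $Y$ are the solutions for two sets of admissible data and $\eta=\norm{X^0-Y^0}_2+\norm{V^0-\tilde V^0}_2\le1$, then
\begin{equation}\label{eq:stab}
 \sup_{0\le t\le T}\norm{X(t)-Y(t)}_2\le C\eta^{1-\gamma/4},
\end{equation}
where $C$ depends only on $W$, $\gamma$ and $T$.
\end{thm}
The left-hand side of \eqref{eq:stab} is the largest quadratic Wasserstein distance between the two densities.

\begin{proof}
By Proposition \ref{prp:exist}, it suffices to prove \eqref{eq:stab} for any two Lagrangian solutions, including the case $\eta=0$. Moving a linear term from $w_0$ to $w_1$, we may assume $g\ge1$. We set $g(0)=g(0+)\in[1,\infty]$. Let $L$ be the Lipschitz constant of $w_0$, so that \eqref{eq:OSL} holds for both solutions. With $Z=X-Y$ and $R=U-\tilde U$, Lemma \ref{lem:apriori} and \eqref{eq:Fdiff} give
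\begin{equation}\label{eq:short}
 \norm{Z(t)}_2\le C(\eta+t^2),\qquad\norm{R(t)}_2\le C(\eta+t).
\end{equation}

\emph{Step 1: the coefficient.} On $\Delta=\{(m,\omega)\colon0<\omega<m<1\}$ let
\[
 d_X=X(m)-X(\omega),\quad d_Y=Y(m)-Y(\omega),\quad z=d_X-d_Y=Z(m)-Z(\omega),
\]
and define
\[
 a=\int_0^1g(\theta d_X+(1-\theta)d_Y)\dee\theta\in[1,\infty].
\]
Then $a<\infty$ unless $d_X=d_Y=0$. With the convention $1/\infty=0$, we always have
\begin{equation}\label{eq:az}
 a^{-1}\bigl(w_1(d_X)-w_1(d_Y)\bigr)=z.
\end{equation}
Let $0<t_1<t_2$ and $\lambda=\sigma(t_2)/\sigma(t_1)\ge1$. By \eqref{eq:gap}, $d=\theta d_X+(1-\theta)d_Y$ satisfies $d(t_2)\le\lambda d(t_1)$. The two monotonicity assumptions on $g$ then give
\[
 g(d(t_2))\ge g(\lambda d(t_1))\ge\lambda^{-\gamma}g(d(t_1)).
\]
Hence, for a.e.\ $(m,\omega)\in\Delta$,
\begin{equation}\label{eq:amono}
 t\mapsto\sigma(t)^{-\gamma}a(t)^{-1}\quad\text{is nonincreasing}.
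\end{equation}

\emph{Step 2: the energy.} Fix $s\in(0,T)$. Split $F=F_0+F_1$ according to $w=w_0+w_1$. For $t\ge s$ put
\[
 R_i(t)=\int_s^t(F_i[X]-F_i[Y])\dee r\quad(i=0,1),\qquad p(t)=\int_s^t\bigl(w_1(d_X)-w_1(d_Y)\bigr)\dee r.
\]
Then $R(t)=R(s)+R_0(t)+R_1(t)$ and $\norm{\dot R_0}_2\le2L\norm Z_2$. Since $\abs{\dot p}\le C(1+\abs z)$, the function $p$ is bounded in $L^2(\Delta)$. Antisymmetry in \eqref{eq:F} gives $\int_\Omega ZR_1=-\iint_\Delta zp$. So, by Lemma \ref{lem:contr},
\begin{equation}\label{eq:Zsq}
 \frac{\dee}{\dee t}\norm Z_2^2\le2\int_\Omega Z\,(R(s)+R_0)\dee m-2\iint_\Delta zp
\end{equation}
in the integrated sense.

We use the following elementary fact, which follows from Riemann sums. Suppose $u\ge0$ satisfies $u(t_2)\le u(t_1)+\int_{t_1}^{t_2}h$ for all $t_1<t_2$, and $\beta\ge0$ is bounded and nonincreasing. Then $\beta u$ satisfies the same inequality with $\beta h$ in place of $h$. Apply this to $u=p^2$ with the weight \eqref{eq:amono}. By \eqref{eq:az},
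\begin{equation}\label{eq:psq}
 \sigma(t)^{-\gamma}\frac{p(t)^2}{a(t)}\le2\int_s^t\sigma^{-\gamma}zp\dee r\quad\text{a.e.\ on }\Delta.
\end{equation}
Apply it also to $\norm Z_2^2$ and $\norm{R_0}_2^2$ with the weight $\sigma^{-\gamma}$, and add the integral of \eqref{eq:psq} over $\Delta$. The terms containing $zp$ cancel. Therefore the bounded function
\[
 \Ecal(t)=\sigma(t)^{-\gamma}\Bigl(\norm{Z(t)}_2^2+\norm{R_0(t)}_2^2+\iint_\Delta\frac{p(t)^2}{a(t)}\Bigr),\qquad s\le t\le T,
\]
satisfies
\[
 \Ecal(t)\le\Ecal(s)+\int_s^t\Bigl((1+2L)\Ecal+2\sigma^{-\gamma/2}\norm{R(s)}_2\sqrt{\Ecal}\Bigr)\dee r.
\]

\emph{Step 3: conclusion.} We have $\Ecal(s)=\sigma(s)^{-\gamma}\norm{Z(s)}_2^2$, $\sigma(r)\ge r$ and $\gamma>2$. Gr\"onwall's inequality and \eqref{eq:short} give, for $t\ge s$,
\[
 \norm{Z(t)}_2\le C\sqrt{\Ecal(t)}\le C\bigl(s^{-\gamma/2}(\eta+s^2)+s^{1-\gamma/2}(\eta+s)\bigr),
\]
with $C$ independent of $s$. If $\eta=0$, let $s\to0$ and use $\gamma<4$. If $\eta>0$, take $s=\sqrt\eta$ for $t>\sqrt\eta$, and use \eqref{eq:short} for $t\le\sqrt\eta$. This proves \eqref{eq:stab}.
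\end{proof}

\section{Examples of non-uniqueness}\label{s:ex}

\subsection{Repulsive power laws}
The signs in \eqref{eq:OSL} and (H) are needed.

\begin{exm}
Let $\rho_0=\delta_0$ and $v_0=0$. For $W=-\abs x$, the Lagrangian solution is $X=t^2(m-\frac12)$, while the stationary Dirac mass is an Ole\u{\i}nik solution. For $W=-\abs x^\alpha/\alpha$ with $1<\alpha<2$, the curve $X=\xi(t)\sgn(m-\frac12)$ is a Lagrangian solution whenever $\xi\ge0$, $\ddot\xi=\frac12(2\xi)^{\alpha-1}$ and $\xi(0)=\dot\xi(0)=0$. For a suitable $c>0$, this holds for $\xi=c\,((t-t_0)^+)^{2/(2-\alpha)}$ with any $t_0\ge0$. If $0<t_0<T$, the solution violates the one-sided Lipschitz condition near $t_0$.
\end{exm}

Thus, among the potentials $\pm\abs x^\alpha$ with $1\le\alpha\le2$, Lagrangian solutions are unique for all admissible data except precisely when the sign is negative and $1<\alpha<2$.

\subsection{A convex potential}
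In view of Proposition \ref{prp:exist}, one might expect uniqueness for all semiconvex potentials, or at least for all convex ones. This is false. That convexity need not give uniqueness for second-order dynamics is known for unilateral constraints \cite{Sch}. Here we use infinitely many particles that never collide, each pair passing a small perturbation to the next larger pair.

\begin{thm}\label{thm:counter}
There is an even potential $W\in C^1(\R)\cap C^\infty(\R\setminus\{0\})$ with
\[
 \tfrac12\le W''(x)\le C\log^8(\mathrm e+1/\abs x)\qquad(x\ne0),
\]
and there are a compactly supported $\rho_0$ and a Lipschitz $v_0$, for which \eqref{eq:EF}--\eqref{eq:fW} has two solutions on $[0,\frac1{10}]$ that differ at arbitrarily small times. Both are Lagrangian, entropy and Ole\u{\i}nik solutions.
\end{thm}
\begin{proof}
For $n\ge1$ set
\[
 \mu_n=\frac1{n(n+1)},\qquad A_n=10^{-n},\qquad\tau_n=\frac1{20n},\qquad\eps_n=\frac{\eps}{n^4}.
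\]
The parameter $\eps>0$ will be chosen small. In Steps 1 and 2 the constants $c,C>0$ do not depend on $n$ or $\eps$. For small $\eps$, the windows $I_n=[\tau_n-\eps_n,\tau_n+\eps_n]$ lie in $(0,\frac1{10})$, and $I_{n+1}$ lies to the left of $I_n$ at distance at least $cn^{-2}$. Let $\chi\in C_c^\infty(-1,1)$ be even, equal to $1$ on $[-\frac12,\frac12]$ and nonincreasing on $[0,1)$. Put $h_0=0$, $\mu_0=0$ and
\[
 h_n(t)=10^{-3}A_n\,\chi\Bigl(\frac{t-\tau_n}{\eps_n}\Bigr),\qquad S_n=\mu_{n-1}h_{n-1}-(\mu_n+\mu_{n+1})h_n+\mu_{n+2}h_{n+1}.
\]

\emph{Step 1: the first family of gaps.} On $[0,\frac1{10}]$ define $d_n$ by
\[
 \ddot d_n+d_n=S_n,\qquad d_n(\tau_n)=A_n,\quad\dot d_n(\tau_n)=0.
\]
Since $\abs{S_n}\le10^{-2}A_n$, Duhamel's formula gives $\abs{d_n-A_n}\le10^{-2}A_n$. Hence $-1.02A_n\le\ddot d_n\le-0.98A_n$. So $d_n$ is strictly concave, with maximum $A_n$ at $\tau_n$. On $I_n$ the function $S_n$ is even about $\tau_n$, and so is $d_n$. The number $B_n=d_n(\tau_n\pm\eps_n)$ satisfies $B_n\ge A_n(1-\eps_n^2)$, and $d_n<B_n$ outside $I_n$.

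\emph{Step 2: the second family.} Let $e_n$ solve $\ddot e_n+e_n=0$ with the same value and derivative as $d_n$ at $t=0$. Then
\[
 d_n(t)-e_n(t)=\int_0^t\sin(t-s)S_n(s)\dee s,\qquad\int\abs{S_n}\dee s\le CA_n\eps_n.
\]
In particular, $e_n\ge0.98A_n$ for small $\eps$, and $\abs{\dot e_n(\tau_n)}\le CA_n\eps_n$. Consider the first integral at $t=\tau_n$. The term $h_{n-1}$ contributes nothing, and $h_n$ contributes $O(A_n\eps_n^2)$. The term $h_{n+1}$ contributes at least
\[
 c\,\mu_{n+2}\,n^{-2}A_{n+1}\eps_{n+1}\ge cA_nn^{-4}\eps_n=cA_n\eps_n^2/\eps.
\]
The amplitude of the sinusoid $e_n$ therefore satisfies
\[
 \sqrt{e_n(\tau_n)^2+\dot e_n(\tau_n)^2}\le e_n(\tau_n)+\frac{\dot e_n(\tau_n)^2}{2e_n(\tau_n)}\le A_n\bigl(1-(c/\eps-C)\eps_n^2\bigr).
\]
Fix $\eps$ so small that $c/\eps-C>1$. Then $0.98A_n\le e_n<B_n$ on $[0,\frac1{10}]$ for every $n$.

\emph{Step 3: the potential.} Define $\phi$ on $[B_n,A_n]$ by $\phi(d_n(t))=h_n(t)$ for $t\in I_n$. This is consistent because $d_n$ and $h_n$ are even about $\tau_n$. The function $\phi$ is smooth and nondecreasing there, vanishes near $B_n$, and equals $10^{-3}A_n$ near $A_n$. Where $\dot h_n\ne0$ we have $\abs{\dot d_n}\ge cA_n\eps_n$. Hence
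\[
 \phi'=\dot h_n/\dot d_n\le C\eps_n^{-2}\le Cn^8.
\]
On $[A_n,1.01A_n]$, let $\phi$ decrease smoothly to zero with $\phi'\ge-\frac12$, and let it be constant near both endpoints. Put $\phi=0$ elsewhere. The even potential $W$ with $w(r)=r+\phi(r)$ has the stated properties. By Steps 1 and 2, on $[0,\frac1{10}]$,
\begin{equation}\label{eq:phivals}
 \phi(d_n(t))=h_n(t),\qquad\phi(e_n(t))=0.
\end{equation}

\emph{Step 4: the solutions.} Place particles $x_1>x_2>\cdots$ of masses $\mu_n$, which sum to $1$, with center of mass $0$. Let the gaps $y_n=x_n-x_{n+1}$ be either $d_n$ for all $n$ or $e_n$ for all $n$. In both cases, for $i\ge n+2$ the distance $x_n-x_i$ lies in $[1.07A_n,1.12A_n]$, where $\phi=0$. Thus Newton's equations $\ddot x_n=-\sum_i\mu_iW'(x_n-x_i)$ reduce to
\[
 \ddot x_n=-x_n-\mu_{n+1}\phi(y_n)+\mu_{n-1}\phi(y_{n-1}),
\]
where the last term is absent for $n=1$. Since the center of mass is fixed, these are equivalent to
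\[
 \ddot y_n+y_n=\mu_{n-1}\phi(y_{n-1})-(\mu_n+\mu_{n+1})\phi(y_n)+\mu_{n+2}\phi(y_{n+1}).
\]
By \eqref{eq:phivals}, both families solve this system.

Set $X(t,m)=x_n(t)$ for $\frac1{n+1}\le m<\frac1n$. Since $w(0)=0$, we have $\ddot X=F[X]$. So $\dot X=U$, and $X$ is a Lagrangian solution. The two solutions have the same initial data. The initial density is compactly supported, and the initial velocity is Lipschitz because $\abs{\dot d_n(0)}\le d_n(0)$. The solutions differ at each $\tau_n$, since $e_n(\tau_n)<A_n=d_n(\tau_n)$. Proposition \ref{prp:exist} gives the last assertion.
\end{proof}

\begin{rem}
Theorem \ref{thm:counter} shows that the monotonicity assumptions in (H) cannot be replaced by a bound $0\le g(r)\le Cr^{-\beta}$ on $(0,1)$, however small $\beta>0$ is. We do not know whether the condition on $r^\gamma g$ can be dropped when $g$ is nonincreasing. We also leave open uniqueness when $w_0(0)<0$ and $g$ is unbounded. Finally, for data of infinite energy our results concern Lagrangian and entropy solutions only; we do not assert the momentum equation in distributional form.
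\end{rem}

\end{document}
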